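\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}\def\bR{\mathbb R}
\def\bA{\mathbb A}\def\bP{\mathbb P}\def\bL{\mathbb L}\def\bH{\mathbb H}
\def\Gm{\mathbb G_m}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cK{\mathcal K}\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cN{\mathcal N}
\def\ord{\mathrm{ord}}\def\Sk{\mathrm{Sk}}\def\Bir{\mathrm{Bir}}
\def\bir{\mathrm{bir}}\def\mot{\mathrm{mot}}
\def\dlog{\operatorname{dlog}}\def\dv{\operatorname{div}}

\title{The birational monodromy conjecture for dual complexes of dimension two}
\author{Claude}
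\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the poles of the birational zeta function of a reduced polynomial, in any number of variables, are roots of the Bernstein-Sato polynomial whenever the dual complex of a dlt modification has dimension at most two. If this modification is a projective log resolution, the same holds for the motivic zeta function. For arbitrary dual complexes, we confine the possible exceptions to intervals determined by the three-dimensional cells. The proof turns Bernstein's functional equation into torus actions on exceptional divisors.
\end{abstract}
\maketitle

\section{Introduction}

\begin{subs}{\bf Motivation.}
Let $X$ be a smooth quasi-projective complex variety of dimension $n$, let $D$ be a non-zero reduced divisor on $X$, and let $\Sigma\subset D$ be a closed subset. Fix a dlt modification $\mu:(Y,\Delta)\to(X,D)$ and write
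$$\Delta=\sum_{i\in S}E_i,\qquad \mu^*D=\sum_{i\in S}N_iE_i,\qquad K_{Y/X}=\sum_{i\in S}(\nu_i-1)E_i,\qquad E_I=\bigcap_{i\in I}E_i.$$
Biesbrouck, Budur, Nicaise, and Veys defined the {\it birational zeta function} using contact loci of arcs, and showed in \cite[Theorem 2.13]{BBNV} that it equals
\begin{equation}\label{eqBir}
Z^{\bir}_{X,D,\Sigma}(T)=\sum_{\emptyset\ne I\subset S}\ \sum_{\substack{Z\subset E_I\\ \mu(Z)\subset\Sigma}}\{Z\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}.
\end{equation}
Here $Z$ runs over the irreducible components of $E_I$, called {\it strata}, $\{Z\}\in\bZ[\Bir_\bC]$ is the birational class of $Z$, and $\cL=\{\bA^1\}$ is inverted.

The birational monodromy conjecture \cite[Question 1.5]{BBNV} asks whether $\exp(2\pi is_0)$ is a local monodromy eigenvalue of $D$ for every pole $s_0$. It is modeled on the conjecture of Igusa, Denef, and Loeser for the motivic zeta function \cite{DL}. The strong form of either conjecture asks that $s_0$ be a root of the Bernstein-Sato polynomial $b_D(s)$. By the theorem of Kashiwara and Malgrange, this gives the eigenvalue.

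The local birational conjecture for plane curves is proved in \cite{BBNV}, using \cite{Lo}. In any dimension, Budur, Shi, and Zuo \cite{BSZ} showed that $b_D(-\nu_i/N_i)=0$ if $E_i$ survives on the log canonical modification. The other divisors of $Y$ need not give roots: blowing up strata already creates infinitely many ratios $\nu_i/N_i$ in general. So one has to show that their contributions cancel whenever they do not give a root.
\end{subs}

\begin{subs}{\bf Main result.}
The dual complex of $\Delta$ has a cell of dimension $|I|-1$ for each component of $E_I$. Put
$$\cI=\bigcup_{|I|=4,\ E_I\neq\emptyset}\Big[\min_{i\in I}\frac{\nu_i}{N_i},\ \max_{i\in I}\frac{\nu_i}{N_i}\Big]\subset\bR .$$
This is the set of values of $\nu/N$ on the closed cells of dimension at least three. As a piecewise linear space of valuations, the dual complex is independent of the dlt modification, see \cite{dFKX}. Hence so is $\cI$.
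\end{subs}

\begin{theorem}\label{thmMain}
If $s_0$ is a pole of $Z^{\bir}_{X,D,\Sigma}(T)$ and $-s_0\notin\cI$, then $b_D(s_0)=0$. In particular, if the dual complex of a dlt modification has dimension at most two, the birational monodromy conjecture holds for $(X,D)$ in its strong form.
\end{theorem}

There is no restriction on $n$ or on the singularities of $Y$, and no non-resonance condition. The hypothesis on the dual complex holds, for instance, when $(X,D)$ has a log resolution on which no four components meet.

When $Y$ is smooth the method also applies to the motivic zeta function
$$Z^{\mot}_{X,D,\Sigma}(T)=\sum_{\emptyset\neq I\subset S}[E_I^\circ\cap\mu^{-1}(\Sigma)]\prod_{i\in I}\frac{\bL-1}{\bL^{\nu_i}T^{-N_i}-1},$$
where $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$, and the coefficients lie in $\mathcal M=K_0(\mathrm{Var}_\bC)[\bL^{-1}]$.

\begin{theorem}\label{thmMot}
Suppose that the dlt modification $\mu$ is a projective log resolution. Then
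$$Z^{\mot}_{X,D,\Sigma}(T)\in\mathcal M\big[T,(1-\bL^{-a}T^b)^{-1}\big]_{(a,b)\in P}$$
for a finite set $P\subset\bZ_{>0}^2$ such that each $(a,b)\in P$ satisfies $b_D(-a/b)=0$ or $a/b\in\cI$. In particular, if no four components of $\Delta$ meet, the strong motivic monodromy conjecture holds for $(X,D)$.
\end{theorem}

For comparison, the strong motivic conjecture is known for poles of order $n$ by Nicaise and Xu \cite{NX}, and of order $n-1$ by Esterov \cite{Es}. See \cite{DY,Wu} for hyperplane arrangements, and \cite{HN} for the related case of Calabi-Yau varieties with equivariant Kulikov models. The poles treated here have order at most three while $n$ is arbitrary, so their residues live on varieties of large dimension. We do not settle either conjecture for the poles in $-\cI$.

The idea is as follows. If $-\nu_j/N_j$ is not a root, a residue form on $E_j$ is exact in a logarithmic de Rham complex. As in \cite{BSZ}, this step uses logarithmic Akizuki-Nakano vanishing, which we combine with Kashiwara's direct image method \cite{Ka}. A priori the primitive is only a \v Cech cochain. A weight argument replaces it by a global form, hence by a vector field, and this yields an action of $\Gm$ on $E_j$. The actions make the series telescope. The weight argument uses a mixed Hodge structure of the kind studied for Alexander modules in \cite{E+}. Symmetries were used to exclude poles in \cite{KSZ}, and fibrations of open surfaces play a similar role in \cite{Ve}.

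\begin{subs}{\bf Outline.}
In Section \ref{secRes} we prove the exactness of residues, and in Section \ref{secTor} we construct the torus actions. Theorem \ref{thmMain} is proved in Section \ref{secPoles}, and Theorem \ref{thmMot} in Section \ref{secMot}. Section \ref{secEx} shows where the argument stops for three-dimensional cells.
\end{subs}

\section{Residues}\label{secRes}

\begin{subs}{\bf Notation and terminology.}\label{subNot}
We follow \cite{Ko} for singularities of pairs. Fix $\alpha\in\bQ$ with $b_D(-\alpha)\neq0$, and put
$$d_i=\nu_i-\alpha N_i,\qquad S_0=\{j\in S\mid d_j=0\}.$$
In Sections \ref{secRes} and \ref{secTor} we assume that $X$ is affine, that $D=\dv f$, and that $X$ has a nowhere vanishing $n$-form $\omega$. We take $Y$ to be $\bQ$-factorial and projective over $X$.

Let $\pi:Y\to B$ be the morphism to the log canonical modification \cite{OX}. The divisors
$$A=\sum\nu_iE_i\sim K_Y+\Delta,\qquad \Gamma=A-\alpha\dv f=\sum d_iE_i$$
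are pullbacks of ample $\bQ$-divisors on $B$. Fix $M>0$ such that $M\Gamma$ is the pullback of a very ample Cartier divisor. The letter $u$ always denotes a local equation on $B$ for this divisor. For $j\in S_0$, it restricts to a non-zero rational function on $E_j$.

Let $p:\tilde Y\to Y$ be a projective log resolution which is an isomorphism over the snc locus of $(Y,\Delta)$. Put $\rho=\mu p$ and $\tilde E=(\rho^*D)_{\rm red}=\sum_l\tilde E_l$. Let $a_l\ge0$ be the log discrepancy of $\tilde E_l$ for $(Y,\Delta)$. It is zero exactly for the strict transforms of the $E_i$, and $p^*A=\sum(\nu_l-a_l)\tilde E_l$. Set
$$\cE=\cO_{\tilde Y}(-\lceil p^*A\rceil).$$
Then $\omega$ is a section of $\Omega^n_{\tilde Y}(\log\tilde E)\otimes\cE$ with divisor $\sum\lfloor a_l\rfloor\tilde E_l$.

Fix $j\in S_0$. Write $Z=E_j$ and $m=n-1$, and let $\Delta_Z$ be the different, so that $(K_Y+\Delta)|_Z=K_Z+\Delta_Z$. Let $\tilde Z$ be the strict transform of $Z$, and put $G=(\tilde E-\tilde Z)|_{\tilde Z}$. The logarithmic connection $d-\alpha\dlog f$ on $\cE$ has residue $d_j=0$ along $\tilde Z$. It therefore restricts to a connection $\nabla$ on $L=\cE|_{\tilde Z}$, with logarithmic poles along $G$ and finite monodromy. The residue of $\omega$ is a section
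$$\omega_Z\in H^0(\tilde Z,\Omega^m_{\tilde Z}(\log G)\otimes L).$$
\end{subs}

We use the following vanishing theorem \cite{AMPW}. If $V$ is smooth and projective, $E$ is a reduced snc divisor, and $P$ is an ample $\bQ$-divisor with fractional part supported on $E$, then
\begin{equation}\label{eqAN}
H^q\big(V,\Omega_V^i(\log E)(\lceil P\rceil-E)\big)=0\qquad\text{for } i+q>\dim V.
\end{equation}
The same holds for higher direct images under a projective morphism, with $P$ relatively ample. To see this, compactify, add to $P$ the pullback of a sufficiently ample divisor, and apply Serre vanishing.

\begin{prop}\label{propExact}
Let $h\in\cO(X)$ be non-zero on $\mu(Z)$, and let $\lambda\in\bQ$. Then the class of $\omega_Z/h$ is zero in
$$\bH^m\big(\tilde Z\setminus\{h=0\},\ (\Omega^\bullet_{\tilde Z}(\log G)\otimes L,\ \nabla+\lambda\dlog h)\big).$$
\end{prop}

\begin{proof}
Give $\cE[s]$ the connection $d+s\dlog f$, and consider the complex of right $\cD_X[s]$-modules
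$$\cK=R\rho_*\big(\Omega^\bullet_{\tilde Y}(\log\tilde E)\otimes\cE[s]\otimes\rho^*\cD_X\big)[n].$$
We first show that $s+\alpha$ acts injectively on $H^0\cK$. It suffices to show that $H^{-1}\cK_\alpha=0$, where $\cK_\alpha$ is the derived specialization at $s=-\alpha$. This complex is holonomic. By logarithmic duality \cite[Appendix A]{EV} and the properness of $\rho$, its dual is
$$R\rho_*\big(\Omega^\bullet_{\tilde Y}(\log\tilde E)(\lceil p^*A\rceil-\tilde E)\otimes\rho^*\cD_X\big)[n].$$
Since $X$ is smooth, there is an effective $\rho$-exceptional divisor $R$ with $-R$ relatively ample. For small $\epsilon>0$, the divisor $p^*A-\epsilon R$ is relatively ample and has round-up $\lceil p^*A\rceil$. By \eqref{eqAN} and the projection formula, the dual has no cohomology in positive degrees. Holonomic duality is exact, so $H^{-1}\cK_\alpha=0$.

Allowing arbitrary poles along $\tilde E$ gives a map
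$$H^0\cK\longrightarrow\Omega^n_X[1/f][s]f^s .$$
It is an isomorphism after tensoring with $\bC(s)$, since over this field no residue is an integer. So its kernel is $\bC[s]$-torsion. By the previous paragraph, the map is injective after localizing at the prime $(s+\alpha)$. Bernstein's equation therefore lifts to a relation
$$b_D(s)\,[\omega\otimes1]=[f\omega\otimes1]\cdot Q(s),\qquad Q(s)\in\cD_X[s],$$
in the localization of $H^0\cK$.

Now set $s=-\alpha$ and take residues along $\tilde Z$. The residue of $f\omega$ is zero and $b_D(-\alpha)\ne0$. Hence $[\omega_Z\otimes1]=0$ in $\bH^m(\tilde Z,\Omega^\bullet_{\tilde Z}(\log G)\otimes L\otimes\rho^*\cD_X)$. To conclude, apply the morphism of left modules $\cD_X\to\cO_X[1/h]h^\lambda$ sending $1$ to $h^{\lambda-1}$.
\end{proof}

\section{Torus actions}\label{secTor}

\begin{subs}{\bf Weights.}
The bound on the dimension of the dual complex enters through the next lemma.
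\end{subs}

\begin{lemma}\label{lemHodge}
Let $\bar V$ be smooth and projective of dimension $m$, let $E$ be a reduced snc divisor, and put $V=\bar V\setminus E$. Let $\theta=c\dlog w$ with $w\in\cO(V)^*$ and $c\in\bC^*$. Let $\Omega\in H^0(\Omega^m_{\bar V}(\log E))$ be such that no three components of its polar divisor meet. If the class of $\Omega$ is zero in $\bH^m(\Omega^\bullet_{\bar V}(\log E),d+\theta)$, then $\Omega=\theta\wedge\eta$ for some $\eta\in H^0(\Omega^{m-1}_{\bar V}(\log E))$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a variable and put $\cC=(\Omega^\bullet_{\bar V}(\log E)[\kappa],\,d+\kappa\dlog w)$. Let $F^p\cC$ be the sum of the $\Omega^i_{\bar V}(\log E)\kappa^r$ with $i-r\ge p$.

The quotient $\cC_k=\cC/\kappa^k$ is the filtered logarithmic de Rham complex of $\mathrm{Sym}^{k-1}$ of the Kummer variation of $w$, an admissible extension of $\bQ$ by $\bQ(1)$. By \cite{Sa}, the groups $\bH^i(\cC_k)$ carry mixed Hodge structures with $F^p\bH^i(\cC_k)=\bH^i(F^p\cC_k)$. The projections $\cC_{k+1}\to\cC_k$ and the exact sequences
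$$0\to\cC_k(1)\xrightarrow{\kappa}\cC_{k+1}\to\cC_1\to0$$
induce morphisms of mixed Hodge structures.

We have $F^p\cC=F^p\cC_k$ for $k>m-p$, and $\cC=\bigcup_pF^p\cC$. Deligne's functorial splitting thus gives a bigrading
$$\mathsf H:=\bH^m(\cC)=\bigoplus I^{p,q},$$
on which $\kappa$ has bidegree $(-1,-1)$. The kernel of $\kappa$ is the image of the connecting map $\delta:H^{m-1}(V,\bC)\to\mathsf H$, which has bidegree $(1,1)$. Since $V$ is smooth, $H^{m-1}(V)$ has weights at least $m-1$. Therefore
\begin{equation}\label{eqKer}
\ker\kappa\subset\bigoplus_{p+q\ge m+1}I^{p,q}.
\end{equation}
Moreover $F^m\mathsf H=F^mH^m(V)=H^0(\Omega^m_{\bar V}(\log E))$, compatibly with the bigradings. By the hypothesis on its poles, $\Omega$ has weight at most $m+2$. So $\Omega\in\bigoplus_{q\le2}I^{m,q}$.

The exactness of $\Omega$ means that $\Omega=(\kappa-c)x$ for some $x\in\mathsf H$. Write $x$ as a finite sum $\sum x_p$ according to the first degree. Comparing degrees gives $x_p=0$ for $p>m$, and $x_{m-r}=-c^{-r-1}\kappa^r\Omega$ for $r\geq0$. Hence a power of $\kappa$ kills $\Omega$.

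If $\kappa\Omega\ne0$, the last non-zero $\kappa^r\Omega$ lies in $\ker\kappa$ and has weights at most $m+2-2r\le m$. This contradicts \eqref{eqKer}. So $\Omega\in\ker\kappa$, and $\Omega=\delta(\eta')$ with $\eta'\in F^{m-1}H^{m-1}(V)=H^0(\Omega^{m-1}_{\bar V}(\log E))$. That is, $\Omega=\dlog w\wedge\eta'$.
\end{proof}

\begin{subs}{\bf Vector fields.}
We return to the setting of \ref{subNot}, and assume for the rest of this section that
\begin{equation}\label{eqDepth}
E_I=\emptyset\quad\text{whenever } j\in I\text{ and }|I|\ge4 .
\end{equation}
Thus the strata of $(Z,\Delta_Z)$ have codimension at most two in $Z$. Let $Z\to W\to B$ be the Stein factorization of $\pi|_Z$.
\end{subs}

\begin{lemma}\label{lemField}
Let $P$ be a prime divisor on $Z$. There is a $\bC(W)$-derivation $\xi$ of $\bC(Z)$ with $\xi(u)=Mu$ and the following property. At the generic point of $P$, and of every prime divisor dominating $W$, it is regular and tangent to the support of $\Delta_Z$.
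\end{lemma}

\begin{proof}
Embed $X\subset\bA^N$, and use $M\Gamma$ to embed $B\subset\bA^N\times\bP^{N'}$. Let $\bar B$ be the closure of $B$ in $\bP^N\times\bP^{N'}$. Choose a smooth projective compactification $\bar Z\to\bar B$ of $\tilde Z$ such that $G_\infty=\bar Z\setminus\tilde Z$ and the closure of $G$ form an snc divisor.

Take a general basis of the linear forms of the Segre embedding of $\bar B$. View it as a set of rational functions $\varphi_i$ on $Y$ with $\dv\varphi_i=H_i-M\Gamma$. Let $h$ be a general polynomial of large degree on $\bA^N$, with zero divisor $H$. We use the same letters for the induced divisors on $\bar Z$. Then
$$E=G+G_\infty+H+\sum H_i$$
is snc, and neither $H$ nor any $H_i$ contains the strict transform of $P$. For positive rational numbers $c_i$ with sum $1/M$, put
$$\nabla_0=\nabla+\tfrac12\dlog h+\sum c_i\dlog\varphi_i .$$
This connection has finite monodromy. Its residues on $L$ are $a_l-\lfloor a_l\rfloor$ along $\tilde E_l$, $\frac12$ along $H$, and $c_i$ along $H_i$. They all lie in $[0,1)$. Extend $L$ to a line bundle $\bar L$ on $\bar Z$ so that the residues along $G_\infty$ also lie in $[0,1)$. The bundle $\bar L$ does not depend on the $c_i$, since $\varphi_i/\varphi_0$ has order zero along $G_\infty$.

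In a flat frame for $\nabla_0$, the section $\omega_Z/h$ is the multivalued form
$$\Omega=f^{-\alpha}h^{-1/2}\prod\varphi_i^{c_i}\cdot\omega_Z .$$
As a logarithmic form, $\Omega$ has order $a_l$ along $\tilde E_l$, and positive order along $H$ and the $H_i$. It also has positive order along $G_\infty$, because $\deg h$ is large. In particular, $\omega_Z/h$ is a section of $\Omega^m_{\bar Z}(\log E)\otimes\bar L$.

Choose $\lambda\in\bQ$ such that $\nabla+\lambda\dlog h$ has no integer residue along $G_\infty+H$. Allowing arbitrary poles along these divisors then does not change logarithmic de Rham cohomology. By Proposition \ref{propExact}, $\omega_Z/h$ is exact on $\bar Z$, and it remains exact when logarithmic poles along the $H_i$ are allowed. So its class is zero in
$$\bH^m\big(\Omega^\bullet_{\bar Z}(\log E)\otimes\bar L,\ \nabla_0+\theta\big),\qquad \theta=(\lambda-\tfrac12)\dlog h-\sum c_i\dlog\varphi_i .$$

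Let $V\to\bar Z\setminus E$ be the cyclic cover trivializing $\nabla_0$, and let $\bar V\to\bar Z$ be an snc compactification. The last complex maps to the logarithmic complex of $\bar V$ with differential $d+\theta$. Its global sections are identified with an eigenspace of the global logarithmic forms on $\bar V$.

A monomial valuation of the polar divisor of $\Omega$ on $\bar V$ restricts to a valuation at which $\Omega$ has logarithmic order zero. The latter is monomial in the components with $a_l=0$, so it has rational rank at most two by \eqref{eqDepth}. Hence no three polar components meet. Apply Lemma \ref{lemHodge} and project to the eigenspace. We obtain
$$\omega_Z/h=\theta\wedge\eta,\qquad\eta\in H^0(\Omega^{m-1}_{\bar Z}(\log E)\otimes\bar L).$$
Global logarithmic forms are closed. Thus $\nabla_0\eta=0$ for {\it every} choice of the $c_i$, and so $\dlog(\varphi_i/\varphi_0)\wedge\eta=0$ for all $i$.

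Define $\xi$ by $\iota_\xi(\omega_Z/h)=\eta$. It kills all $\varphi_i/\varphi_0$, hence it kills $\bC(W)$. The equation $\theta(\xi)=1$ then reads $\xi(u)=Mu$.

Finally, consider a prime divisor of $Z$ not contained in $H+\sum H_i$. If it is not in the support of $\Delta_Z$, then $(Y,\Delta)$ is snc at its generic point, $\omega_Z$ is a generator there, and $\xi$ is regular. Otherwise its strict transform lies on a component $\tilde E_l$, and its coefficient in $\Delta_Z$ is $1-a_l>0$. Then $\lfloor a_l\rfloor=0$. So $\omega_Z$ is again a generator, and $\xi$ is logarithmic.
\end{proof}

\begin{lemma}\label{lemAut}
Let $(F,\Delta_F)$ be a projective dlt pair over an algebraically closed field of characteristic zero, with $K_F+\Delta_F\sim_\bQ0$. Every connected linear algebraic subgroup of $\mathrm{Aut}(F,\Delta_F)$ is a torus. If this torus has rank $r$, the pair has a stratum of codimension at least $r$.
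\end{lemma}

\begin{proof}
A non-trivial action of $\mathbb G_a$ is birational to the standard action on some $F'\times\bP^1$. The crepant sub-boundary is invariant and has degree two on the general $\bP^1$. So it has coefficient two at the fixed point, which contradicts log canonicity. A connected linear group containing no $\mathbb G_a$ is a torus.

A faithful action of $\Gm^r$ is birational to the standard one on some $F'\times(\bP^1)^r$. The same degree count gives coefficient one along all the toric divisors. So there is a valuation of rational rank $r$ and log discrepancy zero. On a dlt pair, such a valuation is monomial at a stratum.
\end{proof}

\begin{theorem}\label{thmAction}
Assume that $b_D(-\alpha)\ne0$, that $j\in S_0$, and that \eqref{eqDepth} holds. There is a dense open subset of $W$ whose preimage $Z^*\subset E_j$ meets every stratum of $E_j$ and carries an action of $\Gm$ over $W$. The action preserves $\Delta_Z$, and $u$ is an eigenfunction of non-zero weight.
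\end{theorem}

\begin{proof}
Since $X$ is smooth, $Y$ has an ample divisor supported on $\Delta$. After adding a rational multiple of $\dv f$, its coefficient along $Z$ is zero. Hence $Z$ has an ample divisor $\mathcal A$ supported on $\Delta_Z$.

Let $(F,\Delta_F)$ be the generic fiber of $Z\to W$. The group $\mathrm{Aut}^0(F,\Delta_F)$ preserves $\mathcal A|_F$, so it is linear. By Lemma \ref{lemAut} it is a torus $\mathbb T$. The divisor of $u$ on $F$ is invariant, so $u$ transforms by a character $\chi$ defined over $\bC(W)$. Since $F$ is normal, the derivations of Lemma \ref{lemField} belong to the Lie algebra of $\mathbb T$. Thus $\chi\neq1$. Summing the Galois conjugates of a cocharacter, we find one defined over $\bC(W)$ that pairs non-trivially with $\chi$. It acts over a dense open subset of $W$.

Suppose that $\mathbb T$ has rank at least two. By Lemma \ref{lemAut}, a stratum of codimension two in $Z$ dominates $W$, and it is minimal by \eqref{eqDepth}. The strata that are minimal among those meeting a given fiber are $\bP^1$-linked, and so have the same image in $W$ \cite[Theorem 4.40]{Ko}. Hence every stratum dominates $W$, and we are done.

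Suppose that $\mathbb T$ has rank one. Then the condition $\xi(u)=Mu$ determines $\xi$, which is a rational multiple of the generator of the action. In particular, $\xi$ is independent of $P$. So it is regular on all of $Z$, and tangent to $\Delta_Z$. It therefore preserves the ring $\bigoplus_kH^0(Z,k\mathcal A)\subset\bigoplus_kH^0(F,k\mathcal A)$, which inherits the weight decomposition. The action thus extends to $Z$, and we take $Z^*=Z$.
\end{proof}

\section{Poles}\label{secPoles}

\begin{subs}{\bf Lattice points.}\label{subLat}
From now on $b_D(-\alpha)\neq0$ and $\alpha\notin\cI$. Call a series in $T$ {\it regular} if it becomes a polynomial after multiplication by finitely many factors
$$1-\cL^{-a}T^b,\qquad (a,b)\in\bZ\times\bZ_{\ge0},\quad a\ne\alpha b.$$
We will show that \eqref{eqBir} is regular. By sorting the strata according to the images of their generic points, we may assume that $X$ is as in \ref{subNot}.

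Start with a projective log resolution. Choose a projective regular subdivision of its cone complex that refines the barycentric subdivision and the hyperplane $\nu=\alpha N$. Let $Y$ be a $\bQ$-factorial minimal model of the resulting resolution. At the generic points of its strata, $Y$ is isomorphic to that resolution \cite{dFKX}. Hence:
\begin{enumerate}[label=(\alph*)]
\item every non-empty $E_I$ is irreducible;
\item no $E_i$ with $d_i>0$ meets an $E_l$ with $d_l<0$;
\item condition \eqref{eqDepth} holds for all $j\in S_0$, because $\alpha\notin\cI$.
\end{enumerate}
Fix an action as in Theorem \ref{thmAction} for each $j\in S_0$.

Let $\Lambda$ be the set of non-zero $k\in\bZ_{\ge0}^S$ whose support $I$ satisfies $E_I\neq\emptyset$. Extend $N$, $\nu$, and $d$ linearly to $\Lambda$. Put $c(k)=\{E_I\}\cL^{|I|}$ if $\mu(E_I)\subset\Sigma$, and $c(k)=0$ otherwise. For $P\subset\Lambda$ set
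$$Z_P=\sum_{k\in P}c(k)\cL^{-\nu(k)}T^{N(k)}.$$
Then $Z_\Lambda=Z^{\bir}_{X,D,\Sigma}$. We use the following standard fact.
\begin{itemize}
\item[$(*)$] The generating series of the lattice points of a rational polyhedron containing no line, possibly with some faces removed, has a denominator whose factors correspond to the extremal rays of the recession cone.
\end{itemize}
In our setting such a series is regular if none of these rays lies in $\{d=0\}$.
\end{subs}

\begin{subs}{\bf Flows on skeleta.}\label{subFlow}
Let $Z$ be $E_j$ or $E_i\cap E_j$, with $i,j\in S_0$, equipped with the action coming from $E_j$. Let $\Sk(Z)$ be the cone complex of valuations of $\bC(Z)$ that are monomial at a stratum, including the trivial valuation. These are the quasi-monomial valuations with a center on $Z$ and log discrepancy zero. On $\Sk(Z)$ we have $d(v)=v(u)/M$.

Write $\bC(Z)=K(z)$, where $K$ is the field of invariants and $z$ has weight $w>0$. Each $v\in\Sk(Z)$ is invariant, so $v(\sum a_lz^l)=\min_l v(a_lz^l)$ for $a_l\in K$. For $r\in\bR$, define
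$$v_r\Big(\sum a_lz^l\Big)=\min_l\big(v(a_lz^l)+rwl\big).$$
This valuation has the same center on $B$ as $v$, and therefore has a center on $Z$.

Locally over $B$, a multiple of the log canonical bundle of $Z$ is generated by a pluriform with invariant divisor. This pluriform can be written as $z^e(dz/z)^{\otimes q}\otimes\Omega'$, with $\Omega'$ a pluriform of $K$. Log canonicity along $z=0$ and $z=\infty$ forces $e=0$. Its logarithmic order at $v_r$ is then independent of $r$. So $v\mapsto v_r$ is a flow on $\Sk(Z)$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $d(v_r)=d(v)+\beta r$ for a constant $\beta\in\bQ\setminus\{0\}$.
\item For $r\in\bZ$, the flow permutes the integer-valued valuations.
\item The graded rings of $v$ and $v_r$ have isomorphic fraction fields.
\end{enumerate}
If $v$ is centered at a stratum $Z'$ of codimension $e$ in $Z$, the field in (iii) has birational class $\{Z'\}\cL^e$.

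When $Z=E_j$, the integer-valued points of $\Sk(Z)$ are the vectors $k'=(k_i)_{i\neq j}$. In this case we also have:
\begin{enumerate}[label=(\roman*),start=4]
\item if $N_j$ divides $r$, the flow preserves $N(k')=\sum_{i\ne j}N_ik_i$ modulo $N_j$.
\end{enumerate}
Indeed, let $g\in\bC(Y)$ have order one along $Z$, and put $\varphi=(f/g^{N_j})|_Z$. Then $N(k')\equiv v(\varphi)$ modulo $N_j$. Outside $\Delta_Z$ the divisor of $\varphi$ is divisible by $N_j$. Hence $\varphi=az^l\psi^{N_j}$ with $a\in K$ and $\psi\in K(z)$, which gives (iv).
\end{subs}

\begin{subs}{\bf Edges.}\label{subEdge}
Let $i\ne j$ be in $S_0$ with $C=E_i\cap E_j\neq\emptyset$. No third $E_l$ with $l\in S_0$ meets $C$. Otherwise $u$ would be non-constant on the generic fiber of $C\cap E_l$ over its image in $B$. It would have a zero there, and a fourth component would meet $C\cap E_l$.

So $\Sk(C)$ is a union of rays, and $d$ vanishes on it only at the origin. By (i), it is a single flow line. Thus $C$ meets exactly two other components $E_+$ and $E_-$, and the divisors $C_\pm=C\cap E_\pm$ are $z=0$ and $z=\infty$. In particular
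\begin{equation}\label{eqLabel}
\{C\}=\{C_\pm\}\cL,\qquad\mu(C)=\mu(C_\pm).
\end{equation}
The closure $\ell$ of a general orbit meets each $C_\pm$ transversally at a general point, and this point is fixed. The actions coming from $E_i$ and $E_j$ have the same general orbits on $C$. Indeed, on the generic fiber both preserve an ample line bundle, so they lie in one torus of rank one by Lemma \ref{lemAut}.

At the generic point of $C_\pm$ in $E_j$, choose local equations $x_i$ and $x_\pm$ of $E_i$ and $E_\pm$ that are eigenfunctions. On the corresponding cone of $\Sk(E_j)$, the flow is the translation by their weights, as long as one stays in the cone. Define $p_\pm\in\bQ$ by requiring that $x_ix_\pm^{p_\pm}$ have weight zero. On these two cones the flow preserves
$$y_i=k_i+p_+k_++p_-k_- .$$
Put $m_i=E_i\cdot\ell$. This is an integer, since the locus where $C$ is Cartier in $E_j$ is invariant and so contains $\ell$. Computing the degree of the conormal bundle on $\ell$ from its weights gives $p_++p_-=-m_i$. Define $y_j$ and $m_j$ in the same way, using the action on $E_i$.

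Consider the set of $(k_i,k_j,k_+,k_-)\in\bZ^2\times\bZ_{\ge0}^2$ with $k_+k_-=0$. The map
\begin{equation}\label{eqChart}
k\longmapsto(k_i-m_ik_-,\ k_j-m_jk_-,\ k_+-k_-)
\end{equation}
is a bijection from this set to $\bZ^3$. The functions $y_i$ and $y_j$ are linear in these coordinates. So are $N$ and $\nu$, because $\dv f\cdot\ell=A\cdot\ell=0$.
\end{subs}

\begin{prop}\label{propReg}
The series $Z_\Lambda$ is regular.
\end{prop}

\begin{proof}
Choose rational numbers $0<\epsilon\ll\tau\ll1$. By (b) and $(*)$, the set $\{|d|>\epsilon N\}$ contributes a regular series. On its complement, (b) gives $\sum_{l\notin S_0}k_l=O(\epsilon N)$. The support of $k$ then contains one or two elements of $S_0$.

For each edge as in \ref{subEdge}, let
$$P_{ij}=\{k\in\Lambda\mid k_i,k_j>0,\ \ |d|\le\epsilon N,\ \ y_i\ge\tau N,\ \ y_j\ge\tau N\}.$$
Under \eqref{eqChart}, this is the set of non-zero lattice points of the cone over a quadrilateral whose vertices satisfy $d=\pm\epsilon N$. By \eqref{eqLabel}, $c(k)$ is constant on $P_{ij}$. So $Z_{P_{ij}}$ is regular by $(*)$.

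Each remaining $k$ satisfies $N_jk_j>N(k)/2$ for exactly one $j\in S_0$. Let $P_j$ be the set of these $k$. Forgetting $k_j$ identifies the points of $P_j$ with a given value $N$ with the integer points $k'\in\Sk(E_j)$ satisfying
\begin{equation}\label{eqVertex}
|d(k')|\le\epsilon N,\qquad N(k')\equiv N \bmod N_j,\qquad y_i<\tau N\ \text{ if } i\in S_0\setminus\{j\} \text{ and }k_i>0 .
\end{equation}
Within $|d|\le\epsilon N$, the set where the last condition fails is a union of flow segments, by \ref{subEdge} and since $\epsilon\ll\tau$. Hence so is its complement.

Take $r\in N_j\bZ$ such that $e=\beta r$ is a positive integer. Let $c_j(N,d)$ be the sum of the $c(k)$ over the points of $P_j$ with the given values of $N$ and $d$. Properties (i)--(iv), and the fact that the flow preserves centers on $X$, give
\begin{equation}\label{eqPeriod}
c_j(N,d+e)=c_j(N,d)\qquad\text{if } |d|\le\epsilon N\text{ and }|d+e|\le\epsilon N .
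\end{equation}
Since $\nu=d+\alpha N$, it follows that, up to a polynomial,
$$(1-\cL^{-e})Z_{P_j}=Z_{P_j\cap\{d<-\epsilon N+e\}}-\cL^{-e}Z_{P_j\cap\{d>\epsilon N-e\}} .$$
The two sets on the right consist of the lattice points of finitely many polyhedra, with recession cones in $\{|d|=\epsilon N\}$. So $Z_{P_j}$ is regular by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By \cite[Definition 3.1]{BBNV}, a pole is a number $-a/b$, where $(a,b)$ lies in a minimal set $P$ of numerical data such that $Z_\Lambda$ is in the image of $\bZ[\Bir_\bC][T,(\cL^a-T^b)^{-1}]_{(a,b)\in P}$.

For such a set $P$, write $Q_\alpha Q'Z_\Lambda=\Phi$. Here $\Phi$ is a polynomial over the image of $\bZ[\Bir_\bC]$, the product $Q_\alpha$ collects the factors with $a/b=\alpha$, and $Q'$ collects the others. By Proposition \ref{propReg}, $Q''Z_\Lambda$ is a polynomial for some $Q''$ coprime to $Q_\alpha$ in the factorial ring $\bZ[\cL^{\pm1},T]$.

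The ring $\bZ[\Bir_\bC][\cL^{-1}]$ is a free $\bZ[\cL^{\pm1}]$-module, with a basis indexed by the stable birational classes. Working in this basis, we see that $Q_\alpha$ divides $\Phi$. The leading coefficient of $Q_\alpha$ is $\pm1$, so the quotient also has coefficients in the image of $\bZ[\Bir_\bC]$. By minimality, $P$ contains no pair with $a/b=\alpha$. Hence $-\alpha$ is not a pole.
\end{proof}

\section{Minimal log resolutions}\label{secMot}

In this section $(Y,\Delta)$ is snc. The subdivision in \ref{subLat} is crepant, so we can arrange (a)--(c) while keeping this property. We keep the notation of Section \ref{secPoles}, with $\bL$ in place of $\cL$ and with
$$c(k)=[E_I^\circ\cap\mu^{-1}(\Sigma)](\bL-1)^{|I|}.$$

\begin{lemma}\label{lemExt}
The action of Theorem \ref{thmAction} extends to all of $Z=E_j$.
\end{lemma}

\begin{proof}
Let $P\subset Z\setminus Z^*$ be a prime divisor. It is not a stratum. Hence each translate $v$ of $\ord_P$ under $\bC^*$ has log discrepancy one for $(Z,\Delta_Z)$, and has its center in $Z\setminus Z^*$.

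Choose parameters $x_1,\ldots,x_a,x'_1,\ldots,x'_b$ at the generic point of this center, where the $x_l$ define $\Delta_Z$. Then $b\geq1$, as the center is not a stratum. The log discrepancy of $v$ is at least $\sum v(x'_l)$, with equality only if $v$ is monomial in these parameters \cite[\S5]{JM}. So $b=1$ and $v$ is monomial. Its center is a divisor in a stratum and lies outside $Z^*$, which leaves finitely many possible centers.

The orbit of $\ord_P$ is therefore countable. So $\ord_P$ is fixed by an element of infinite order, and its value on a sum of eigenfunctions of distinct weights is the minimum of their values. Hence the generator of the action is regular along $P$. We conclude as in the last paragraph of the proof of Theorem \ref{thmAction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMot}]
To repeat the proof of Proposition \ref{propReg}, we need that $c(k)$ is constant on $P_{ij}$, and that \eqref{eqPeriod} holds for large $N$.

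Let $C=E_i\cap E_j$ be as in \ref{subEdge}. Outside $C_\pm$ the eigenfunction $u$ is a unit, so the fixed locus of $C$ is $C_+\sqcup C_-$. By the theorem of Bia\l ynicki-Birula, $C$ is a Zariski locally trivial $\bP^1$-bundle over $C_+\cong C_-$, compatibly with the maps to $X$. This proves the first assertion.

For the second, let $\sigma$ be the automorphism of $Z_{\bC((t))}$ given by $t^r\in\Gm(\bC((t)))$. It permutes the arcs on $Z$, because $Z$ is proper over $B$. An arc $\gamma$ not contained in $\Delta_Z$ has a contact vector $k'(\gamma)$. Up to a fixed normalizing factor, $c_j(N,d)$ is the motivic integral of $\bL^{\ord_\gamma\Delta_Z}$ over the arcs centered above $\Sigma$ whose contact vector satisfies \eqref{eqVertex} and $d(k')=d$.

The local generating pluriforms of \ref{subFlow} are invariant. So $\sigma$ preserves such integrals in $\mathcal M$, by the independence of the model in \cite{LS}. Also, $\sigma$ increases $d$ by $e$. It remains to check that $\sigma$ preserves the last two conditions in \eqref{eqVertex}.

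Let $\cN$ be a linearized line bundle on $Z$. Then $\sigma$ maps the lattice $\gamma^*\cN$ to $t^{w_\cN(\gamma)}(\sigma\gamma)^*\cN$ for an integer $w_\cN(\gamma)$, which is additive in $\cN$. This integer is the order along a vertical Cartier divisor on the closure of the graph of $\sigma$. So it is bounded, and it depends only on $\gamma$ modulo $t^q$ for a fixed $q$. The order of an eigensection of $\cN$ changes under $\sigma$ by $w_\cN(\gamma)$ plus a fixed multiple of $r$, and this multiple is zero for an invariant section.

Linearize $\cO(E_j)|_Z$. The function $f$ gives an eigensection of $\cO(-N_jE_j)|_Z$, whose order along $\gamma$ is $N(k')$. Since $N_j$ divides $r$, the congruence in \eqref{eqVertex} is preserved.

Next, let $\cN$ correspond to an integral multiple of $(E_i+p_+E_++p_-E_-)|_Z$, linearized so that its canonical rational section is invariant. Its weights along $C_\pm$ are zero. So $\cN|_C$ is equivariantly a pullback from $C_+$, and $w_\cN$ vanishes on arcs in $C$. As $C$ is smooth, $w_\cN$ then vanishes on all arcs with $k_i\ge q$. Thus $\sigma^{\pm1}$ preserves $y_i$ and the inequality $k_i>0$ once $k_i$ is large. For large $N$, this applies to every arc with $|d|\le\epsilon N$ that violates the last condition in \eqref{eqVertex}. This proves \eqref{eqPeriod} for large $N$.

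We have shown that $Z^{\mot}_{X,D,\Sigma}$ is regular for every $\alpha\notin\cI$ with $b_D(-\alpha)\ne0$. Write
$$\prod_{i\in S}(1-\bL^{-\nu_i}T^{N_i})=Q_0Q_1,$$
where $Q_1$ collects the factors for which $\nu_i/N_i$ is such an $\alpha$. Let $\mathfrak a\subset\bZ[\bL^{\pm1},T]$ be the ideal of those $Q$ for which $QQ_0Z^{\mot}_{X,D,\Sigma}$ is a polynomial.

A prime ideal containing $\mathfrak a$ contains a factor of $Q_1$, say with ratio $\alpha$. By regularity it also contains one of finitely many $1-\bL^{-a}T^b$ with $a\ne\alpha b$. Modulo this prime, $\bL$ and $T$ are therefore roots of unity of bounded order. So $\mathfrak a$ contains a power of $1-\bL^{-l}T^l$ for some $l>0$. Since $b_D(-1)=0$, this finishes the proof.
\end{proof}

\section{An example}\label{secEx}

Lemma \ref{lemHodge} fails when three polar components are allowed to meet. Let $x,z,w$ be coordinates on $\bP^1\times\bP^1\times\Gm$. Blow up the disjoint curves
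$$\{x=0,\ z=1\}\qquad\text{and}\qquad\{x=\infty,\ z=w\},$$
and let $V$ be the complement of the strict transform of the toric boundary. The form $\Omega=\dlog w\wedge\dlog x\wedge\dlog z$ is logarithmic and nowhere vanishing on $V$.

The map $w:V\to\Gm$ is a topological fiber bundle with unipotent monodromy. So for irrational $c$ the cohomology twisted by $\theta=c\dlog w$ vanishes, and $\Omega$ is exact.

Suppose that $\Omega=\theta\wedge\eta$ with $\eta$ logarithmic. Then $\eta$ is closed, so $\dlog x\wedge\dlog z$ has locally constant periods on the fibers. However, each fiber contains a sphere made of a cylinder over a path from $z=1$ to $z=w$, capped by discs in the two exceptional curves. The period on this sphere is $\pm2\pi i\log w$, which is not locally constant. Thus exactness need not produce a logarithmic vector field here, and the poles in $-\cI$ require a different argument.

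\end{document}
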